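\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ve}{\mathbf{e}}
\DeclareMathOperator{\graph}{graph}
\numberwithin{equation}{section}

\title{Rigid functions: higher dimensions and the measurable case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A function $f:\RR^n\to\RR$ is \emph{vertically rigid} if the graphs of the functions $cf$ $(c>0)$ are mutually isometric. Balka and Elekes proved Jankovi\'c's conjecture that for $n=1$ the only continuous examples are $a+bx$ and $a+be^{kx}$, and they also settled $n=2$. We determine the continuous vertically rigid functions for every $n$. New examples, built from screw motions, appear when $n\ge3$. For $n=1$ we show that Jankovi\'c's conjecture holds for all functions that are bounded on some interval, and that it holds almost everywhere (on a comeagre set) for all Lebesgue (Baire) measurable functions. This answers the main open question of Balka and Elekes. We also prove that continuous horizontally rigid functions are affine in every dimension.
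\end{abstract}

\insert\footins{\footnotesize{MSC codes: Primary 26A99 Secondary 39B22, 39B52, 51M99, 52A20}}
\insert\footins{\footnotesize{Key Words: rigid, functional equation, convex cone, screw motion, Lebesgue, Baire}}

\section{Introduction}

Stretching the graph of $e^x$ vertically does not change its shape, since the result is a translate of the original curve. A straight line also keeps its shape, although in general it has to be rotated back. Cain, Clark and Rose \cite{CCR} gave this property a name.

\begin{definition}
Let $C\subset(0,\infty)$. A function $f:\RR^n\to\RR$ is \emph{vertically rigid for $C$} if $\graph(cf)$ is isometric to $\graph(f)$ for each $c\in C$. We add \emph{via translations} if the isometries can be chosen to be translations, and we omit $C$ when $C=(0,\infty)$.
\end{definition}

An isometry between subsets of a Euclidean space extends to the whole space, so all our isometries will be defined everywhere.

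The following was conjectured by D.~Jankovi\'c (see \cite{CCR}) and proved in \cite{BE}.

\begin{theorem}[Balka, Elekes]\label{t:BE}
The continuous vertically rigid functions $f:\RR\to\RR$ are exactly the functions $a+bx$ and $a+be^{kx}$ $(a,b,k\in\RR)$.
\end{theorem}

Their proof only needs rigidity for an uncountable set $C$, and Richter \cite{Ri} showed that it is enough if $C$ generates a dense subgroup of $(0,\infty)$. Two problems remained. The first concerns the dimension. Balka and Elekes \cite{BE2} described the continuous vertically rigid functions of two variables, assuming that $C\cap(r,\infty)$ is uncountable for every $r$. They posed the case $n\ge3$ as a problem, without a conjectured answer. The second concerns continuity. In \cite{BE} it is weakened to measurability, or to boundedness on an interval, but only for functions that are rigid \emph{via translations}. Question 7.1 of \cite{BE}, singled out there as the most important one, asks what happens for general isometries. It asks this for Lebesgue, Baire and Borel measurable functions, for functions of Baire class 1, and for functions with a point of continuity.

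In this paper we solve both problems.

Section \ref{s:cont} contains the classification in every dimension, for an arbitrary uncountable $C$. In Section \ref{s:arb} we prove, with no regularity assumption, that a vertically rigid function of one variable is either rigid via translations or has a graph that is invariant under many homotheties. From this we derive the measurable case in Section \ref{s:meas} and the case of functions bounded on an interval in Section \ref{s:bdd}. Together these answer every part of \cite[Question 7.1]{BE} in the affirmative. Section \ref{s:horiz} treats horizontal rigidity in every dimension, and Section \ref{s:open} lists what remains open.

Some of our tools come from the earlier papers. The idea of following the chord directions of the graph under stretching, together with analyticity in $c$, is from \cite{BE}, as is the device of replacing $f$ by a multiple $c_0f$. For $n=2$, convexity and area of the set of directions that are not chord directions are used in \cite{BE2}, where cylindrical graphs are also treated separately. The main new ingredients are Theorems \ref{t:cone} and \ref{t:hom}.

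Throughout, $\ve$ is the last standard basis vector of the space containing the graph, and $D_c(x,w)=(x,cw)$ is the vertical stretching. Thus $\graph(cf)=D_c(\graph(f))$.

\section{Continuous functions of several variables}\label{s:cont}

\begin{theorem}\label{t:main}
Let $f:\RR^n\to\RR$ be continuous and let $C\subset(0,\infty)$ be uncountable. The following are equivalent.
\begin{enumerate}
\item[(i)] $f$ is vertically rigid for $C$.
\item[(ii)] $f$ is vertically rigid.
\item[(iii)] Either $f$ is affine, or after composing it with an isometry of $\RR^n$ we have
\begin{equation}\label{e:form}
f(x,y,z)=a+e^{kx}s(e^{-xB}y)+\langle d,z\rangle
\qquad(x\in\RR,\ y\in\RR^p,\ z\in\RR^q).
\end{equation}
Here $p,q\ge0$, $1+p+q=n$, $a\in\RR$, $k\ne0$, $d\in\RR^q$, $B$ is a skew-symmetric $p\times p$ matrix, and $s:\RR^p\to\RR$ is continuous (a constant if $p=0$).
\end{enumerate}
\end{theorem}

\begin{remark}
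If $n\le2$ then necessarily $B=0$. For $n=1$ we recover Theorem \ref{t:BE}. For $n=2$ formula \eqref{e:form} gives the families $a+s(y)e^{kx}$ and $a+be^{kx}+dz$ of \cite{BE2}, under a weaker assumption on $C$.
\end{remark}

The proof has three stages. We first split off the directions in which the graph is a cylinder. Then we use a convex cone to show that the isometries may be assumed to preserve the vertical direction. Finally we solve the resulting functional equation.

\begin{definition}
For $f:\RR^n\to\RR$ let $L_f$ be the linear space of those $v\in\RR^{n+1}$ for which $\graph(f)+tv=\graph(f)$ for all $t\in\RR$. We call $f$ \emph{reduced} if $L_f=\{0\}$.
\end{definition}

If $h$ is reduced, then so is $x\mapsto\mu h(rx)$ for all $\mu,r>0$.

\begin{lemma}\label{l:cyl}
\begin{enumerate}
\item[(a)] If $f:\RR^n\to\RR$ is not affine, then after an orthogonal change of variables $f(x,z)=g(x)+\langle d,z\rangle$ on $\RR^m\times\RR^q$, where $m\ge1$, $q\ge0$ and $g$ is reduced.
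\item[(b)] For every $g:\RR^m\to\RR$ and $d\in\RR^q$, the graph of $g(x)+\langle d,z\rangle$ is isometric to $\graph\big(g/\sqrt{1+|d|^2}\,\big)\times\RR^q$.
\item[(c)] If $h_1,h_2:\RR^m\to\RR$ are reduced and $\graph(h_1)\times\RR^q$ is isometric to $\graph(h_2)\times\RR^q$, then $\graph(h_1)$ is isometric to $\graph(h_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $\ve\notin L_f$, after an orthogonal change of variables we have $L_f=\{(0,z,\langle d,z\rangle):z\in\RR^q\}$ for some $q$ and $d$. Then $f(x,z)=g(x)+\langle d,z\rangle$ with $g(x)=f(x,0)$, and $q<n$ because $f$ is not affine. If $(u,w)\in L_g$ then $(u,0,w)\in L_f$, so $(u,w)=0$.

(b) The graph is invariant under translations by $L=\{(0,z,\langle d,z\rangle):z\in\RR^q\}$. The space $L^\perp$ is the orthogonal sum of $\RR^m$ and the line spanned by the unit vector $\nu=(0,-d,1)/\sqrt{1+|d|^2}$. The point $(x,z,g(x)+\langle d,z\rangle)$ has $\nu$-coordinate $g(x)/\sqrt{1+|d|^2}$, which gives the claim.

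(c) For both products, the directions of translation invariance form the space $\{0\}\times\RR^q$. So the linear part of the isometry preserves this space, and the isometry induces one of the orthogonal complement.
\end{proof}

\begin{theorem}\label{t:cone}
Let $K\subset\RR^{m+1}$ be a closed convex cone with $\ve\in K$ and $K\cap-K=\{0\}$. Suppose that $D_\lambda K$ is the image of $K$ under an orthogonal map for uncountably many $\lambda>0$. Then there are finitely many lines through the origin whose union contains $A\ve$ for every linear bijection $A$ with $AK=\pm K$.
\end{theorem}

\begin{proof}
Let $W$ be the linear span of $K$, let $W_0=W\cap\ve^\perp$ and $r=\dim W_0$. Since $\ve\in W$, every $D_\lambda$ preserves $W$. The case $r=0$ is trivial, so assume $r\ge1$. Consider the dual cone
\[
K^*=\{u\in W:\langle u,v\rangle\ge0\text{ for all }v\in K\}.
\]
It has nonempty interior in $W$ because $K\cap-K=\{0\}$, and it lies in the half space $\langle u,\ve\rangle\ge0$. Hence $\Omega=\{\xi\in W_0:\xi+\ve\in K^*\}$ is closed and convex, has nonempty interior in $W_0$, and $K^*$ is the closure of $\bigcup_{t>0}t(\Omega+\ve)$.

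The dual of $D_\lambda K$ is $D_{1/\lambda}K^*$, which corresponds in the same way to $\lambda\Omega$. Its solid angle in $W$ is therefore
\[
\omega(\lambda)=\int_{\lambda\Omega}\frac{d\xi}{(1+|\xi|^2)^{(r+1)/2}}
=\int_\Omega\frac{\lambda^r\,d\xi}{(1+\lambda^2|\xi|^2)^{(r+1)/2}}.
\]
The last integral converges locally uniformly in the complex sector $|\arg\lambda|<\pi/4$, so it is holomorphic there. By assumption $\omega(\lambda)=\omega(1)$ for uncountably many $\lambda>0$. Hence $\omega$ is a positive constant.

If $0\notin\Omega$, then the first integral tends to $0$ as $\lambda\to\infty$. So $0\in\Omega$, and by convexity $\Omega\subset\lambda\Omega$ for $\lambda\ge1$. These two closed convex sets have nonempty interiors and give the same integral, so they coincide. Thus $\Omega$ is a cone and $K^*=\Omega+[0,\infty)\ve$. Dualising again, we obtain
\begin{equation}\label{e:split}
K=(K\cap W_0)+[0,\infty)\ve.
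\end{equation}

Call $v\in K$ \emph{splitting} if there is a linear functional $\ell$ on $W$ with $\ell(v)=1$ and $K=(K\cap\ker\ell)+[0,\infty)v$. Since $K\cap-K=\{0\}$, a splitting vector spans an extreme ray of $K$. Let $v'$ be a splitting vector not parallel to $v$, and write $v'=u+tv$ with $u\in K\cap\ker\ell$ and $t\ge0$. Extremality of $v'$ forces $t=0$, that is, $\ell(v')=0$. So pairwise nonparallel splitting vectors are linearly independent, and all splitting vectors lie on at most $r+1$ lines. By \eqref{e:split} the vector $\ve$ is splitting, and if $AK=\pm K$ then so is $\pm A\ve$.
\end{proof}

The next theorem is stated so that it also applies to horizontal rigidity.

\begin{theorem}\label{t:vert}
Let $h:\RR^m\to\RR$ be continuous and reduced, and let $C$ be an uncountable set. For each $c\in C$ let $\mu_c,r_c>0$ be such that the graph of $x\mapsto\mu_ch(r_cx)$ is isometric to $\graph(h)$, and suppose that the numbers $\lambda_c=\mu_cr_c$ are distinct. Then there is a $c_0\in C$ such that for uncountably many $c\in C$ there are a similarity $S$ of $\RR^m$ of ratio $r_{c_0}/r_c$ and a $b\in\RR$ with
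\[
h(Sx)=\frac{\mu_c}{\mu_{c_0}}\,h(x)+b\qquad(x\in\RR^m).
\]
\end{theorem}

\begin{proof}
Let $E^+=\{(x,w):w\ge h(x)\}$ and $E^-=\{(x,w):w\le h(x)\}$, and put
\[
K=\{v\in\RR^{m+1}:E^++tv\subset E^+\text{ for all }t\ge0\}.
\]
This is a closed convex cone containing $\ve$. Translation along a vector of $K\cap-K$ preserves $E^+$, and hence its boundary $\graph(h)$. As $h$ is reduced, $K\cap-K=\{0\}$. Taking complements and closures shows that the analogous cone of $E^-$ is $-K$. An affine bijection preserving $\graph(h)$ permutes the two components of its complement, so its linear part maps $K$ onto $\pm K$.

The graph of $\mu_ch(r_cx)$ is the image of $\graph(h)$ under $r_c^{-1}D_{\lambda_c}$. So $\graph(h)$ is preserved by an affine map $g_c$ with linear part $r_c^{-1}O_cD_{\lambda_c}$, where $O_c$ is orthogonal. Therefore $D_{\lambda_c}K=\pm O_c^{-1}K$, and Theorem \ref{t:cone} applies. It shows that the unit vector $O_c\ve$ takes only finitely many values. Choose $c_0$ such that $O_c\ve=O_{c_0}\ve$ for uncountably many $c$. For these $c$ we have $O_{c_0}^{-1}O_c(x,w)=(Ux,w)$ with $U$ orthogonal, so the linear part of $g_{c_0}^{-1}g_c$ is
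\[
(x,w)\mapsto\Big(\frac{r_{c_0}}{r_c}\,Ux,\ \frac{\mu_c}{\mu_{c_0}}\,w\Big).
\]
The invariance of $\graph(h)$ under $g_{c_0}^{-1}g_c$ is the required equation.
\end{proof}

\begin{definition}
For a continuous $h:\RR^m\to\RR$ let $H$ be the group of maps $(x,w)\mapsto(Sx,\alpha w+b)$ that preserve $\graph(h)$, where $S$ is a similarity of $\RR^m$, $\alpha>0$ and $b\in\RR$. Define the homomorphism $\chi:H\to\RR^2$ by assigning to such a map the pair $(\log\rho,\log\alpha)$, where $\rho$ is the ratio of $S$.
\end{definition}

\begin{lemma}\label{l:lie}
There is a linear subspace $V\subset\RR^2$ such that $\chi(H)$ is covered by countably many translates of $V$, and for every $v\in V$ there is a continuous one-parameter subgroup $(\gamma_t)_{t\in\RR}$ of $H$ with $\chi(\gamma_t)=tv$.
\end{lemma}

\begin{proof}
The graph of $h$ is closed, so $H$ is a closed subgroup of the affine group. Hence it is a Lie group with countably many components. Let $V$ be the image of its Lie algebra under the derivative of $\chi$. The identity component is generated by one-parameter subgroups, so $\chi$ maps it onto $V$.
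\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The implication (ii)$\Rightarrow$(i) is trivial.

(iii)$\Rightarrow$(ii). The affine case is clear. The function $g(x,y)=a+e^{kx}s(e^{-xB}y)$ satisfies
\[
g(x+t,e^{tB}y)-a=e^{kt}\big(g(x,y)-a\big),
\]
and $e^{tB}$ is orthogonal. So all positive multiples of $g$ have isometric graphs. If $f=g+\langle d,z\rangle$, then Lemma \ref{l:cyl}(b) shows that $\graph(cf)$ is isometric to $\graph(g)\times\RR^q$ for every $c>0$.

(i)$\Rightarrow$(iii). Suppose that $f$ is not affine, and write it as in Lemma \ref{l:cyl}(a). Put
\begin{equation}\label{e:lambda}
h=\frac{g}{\sqrt{1+|d|^2}},\qquad
\lambda_c=c\,\sqrt{\frac{1+|d|^2}{1+c^2|d|^2}}.
\end{equation}
Note that $\lambda_c$ is strictly increasing in $c$. By Lemma \ref{l:cyl}(b) and (c), $\graph(\lambda_ch)$ is isometric to $\graph(h)$ for $c\in C$. Theorem \ref{t:vert} with $\mu_c=\lambda_c$ and $r_c=1$ shows that $\chi(H)$ contains uncountably many points of $\{0\}\times\RR$. Two of them lie in the same translate of $V$, so $(0,1)\in V$.

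By Lemma \ref{l:lie}, $H$ contains a one-parameter group $(x,w)\mapsto(S_tx,e^tw+b_t)$ in which every $S_t$ is an isometry. The maps $w\mapsto e^tw+b_t$ commute, so they have a common fixed point $a$. Thus
\begin{equation}\label{e:flow}
h(S_tx)-a=e^t\big(h(x)-a\big)\qquad(x\in\RR^m,\ t\in\RR).
\end{equation}
The group $(S_t)$ is the flow of a vector field $x\mapsto B_0x+v$ with $B_0$ skew-symmetric. As $\RR^m$ is the sum of the kernel and the range of $B_0$, we may move the origin so that $B_0v=0$. Then $S_tx=e^{tB_0}x+tv$.

If $v=0$, the orbits are bounded. The left hand side of \eqref{e:flow} is then bounded in $t$, so $h\equiv a$, which is impossible for a reduced function. Hence $v\ne0$, and we can choose orthonormal coordinates $(x,y)\in\RR\times\RR^{m-1}$ in which $v=(1/k,0)$ with $k>0$. Let $B$ be the restriction of $kB_0$ to $v^\perp$. Then $S_{kx}(0,y)=(x,e^{xB}y)$, and \eqref{e:flow} gives
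\[
h(x,y)=a+e^{kx}s(e^{-xB}y),\qquad\text{where }s(y)=h(0,y)-a.
\]
The function $g$ is a multiple of $h$, so $f$ has the form \eqref{e:form}.
\end{proof}

\begin{example}
The matrix $B$ cannot be dispensed with when $n=3$. The function $f(x,y_1,y_2)=e^x(y_1\cos x+y_2\sin x)$ has the form \eqref{e:form}. If it had such a representation with $B=0$, then $\partial_vf-f$ would be affine for some vector $v=(v_0,v_1,v_2)$. But the coefficient of $y_1$ in $\partial_vf-f$ is $e^x((v_0-1)\cos x-v_0\sin x)$, which is never constant.
\end{example}

\begin{example}
Richter's condition on $C$ is not sufficient when $n=2$. The function $2^x3^y(\sin^2\pi x+\sin^2\pi y)$ is vertically rigid via translations for the dense group $\{2^i3^j:i,j\in\ZZ\}$. It has a strict local minimum. The functions in (iii) have none, since through every point there is a curve along which they are monotone.
\end{example}

\section{Arbitrary functions of one variable}\label{s:arb}

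By a \emph{homothety of ratio $\tau$} we mean a map $p\mapsto\tau p+p_0$ of the plane.

\begin{theorem}\label{t:hom}
Let $f:\RR\to\RR$ be an arbitrary function that is vertically rigid, but not via translations. Then $\graph(f)$ is invariant under a sequence of homotheties whose ratios are different from $1$ and tend to $1$.
\end{theorem}

We fix some notation for a vertically rigid $f:\RR\to\RR$. Let $G$ be the group of affine bijections of the plane that preserve $\graph(f)$. For $c>0$ let $\varphi_c$ be an isometry mapping $\graph(cf)$ onto $\graph(f)$, and let $O_c$ be its linear part. Then
\[
g_c=\varphi_cD_c\in G.
\]
Let $T$ be the set of those $c>0$ for which $\graph(cf)$ is a translate of $\graph(f)$. This is a multiplicative group. Finally, $R_\theta$ denotes the rotation about the origin by the angle $\theta$.

\begin{lemma}\label{l:square}
If $O_c\ve=\pm\ve$, then $c^2\in T$.
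\end{lemma}

\begin{proof}
We have $\varphi_c(x,y)=(\varepsilon x+u,\varepsilon'y+v)$ with $\varepsilon,\varepsilon'\in\{\pm1\}$, so $f(\varepsilon x+u)=\varepsilon'cf(x)+v$. Using this twice gives $f(x+\varepsilon u+u)=c^2f(x)+\varepsilon'cv+v$.
\end{proof}

The idea of the proof is that a suitable power of $g_c$ becomes a similarity after it is stretched vertically on both sides. Up to isometries, rigidity provides these two stretchings inside $G$.

\begin{proof}[Proof of Theorem \ref{t:hom}]
By assumption the group $T$ is proper, so it contains no neighbourhood of $1$.

\emph{Step 1: choosing rotations.} Write $c\sim c'$ if some orientation preserving isometry maps $\graph(cf)$ onto $\graph(c'f)$. This is an equivalence relation with at most two classes. We claim that there are $c_0>0$ and $c_j\to c_0$ with $c_j\sim c_0$ and $(c_j/c_0)^2\notin T$.

Otherwise each $c_0$ has an open neighbourhood in which $c\sim c_0$ implies $(c/c_0)^2\in T$. Intersecting at most two such neighbourhoods, one for each class, we find an open interval $I$ in which $c\sim c'$ implies $(c/c')^2\in T$. Fix $c\in I$. If $x$ is close to $1$, then $c,cx,cx^2\in I$ and two of these numbers are equivalent, so $x^4\in T$. Thus $T$ contains a neighbourhood of $1$, a contradiction.

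Replacing $f$ by $c_0f$ affects neither $T$ nor the conclusion, because conjugation by $D_{c_0}$ takes a homothety to a homothety of the same ratio. So we may assume that $c_j\to1$, $c_j^2\notin T$, and $O_{c_j}=R_{\theta_j}$. In particular $c_j\ne1$, and $\sin\theta_j\ne0$ by Lemma \ref{l:square}. Passing to a subsequence, we may assume that $\theta_j\to\theta_\infty$. Let $k=2$ if $\cos2\theta_\infty\ne0$, and let $k=3$ otherwise. In both cases $\cos k\theta_\infty\ne0$, and in the second case also $\cos\theta_\infty\ne0$.

\emph{Step 2: constructing similarities.} Write $c=c_j$ and $\theta=\theta_j$. The linear part of $g_c$ is
\[
A=\begin{pmatrix}\cos\theta&-c\sin\theta\\ \sin\theta&c\cos\theta\end{pmatrix},
\qquad\text{and}\qquad
A^k=\begin{pmatrix}\alpha&-c\beta\\ \beta&\delta\end{pmatrix}
\]
for some $\alpha,\beta,\delta$, since $A^k$ is a linear combination of $A$ and the identity. For $k=2$ we compute
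\begin{gather*}
\alpha=\cos^2\theta-c\sin^2\theta,\qquad \delta=c^2\cos^2\theta-c\sin^2\theta,\\
c^2\alpha-\delta=c(1-c^2)\sin^2\theta,
\end{gather*}
and for $k=3$
\begin{gather*}
\alpha=\cos\theta\,\big((1+c)^2\cos^2\theta-2c-c^2\big),\quad
\delta=c\cos\theta\,\big((1+c)^2\cos^2\theta-2c-1\big),\\
c^3\alpha-\delta=c(1-c^2)(1+c)^2\cos\theta\sin^2\theta.
\end{gather*}
So $c^k\alpha\ne\delta$ for all large $j$. Moreover $A^k\to R_{k\theta_\infty}$, hence $\alpha/\delta\to1$. For large $j$ we can therefore define $s,t>0$ by $s/t=\alpha/\delta$ and $st=c$. Then
\[
D_sA^kD_t^{-1}=\begin{pmatrix}\alpha&-c\beta/t\\ s\beta&s\delta/t\end{pmatrix}
=\begin{pmatrix}\alpha&-s\beta\\ s\beta&\alpha\end{pmatrix}
\]
is a multiple of a rotation. The map $\sigma_j=g_sg_c^kg_t^{-1}\in G$ has linear part $O_s(D_sA^kD_t^{-1})O_t^{-1}$, so it is a similarity. Taking determinants, its ratio $\tau_j$ satisfies $\tau_j^2=c^k\alpha/\delta$. Consequently $\tau_j\ne1$ and $\tau_j\to1$.

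\emph{Step 3: removing the rotation.} The linear part of $\sigma_j^2$ is $\tau_j^2R_\omega$ for some angle $\omega$. Now let $c>0$ be arbitrary. The matrix $O_c^{-1}R_\omega O_c$ is $R_\omega$ or $R_{-\omega}$. Hence the linear parts of the two maps $g_c^{-1}\sigma_j^{\pm2}g_c\in G$ are multiples of the two matrices $D_c^{-1}R_{\pm\omega}D_c$. These take $\ve$ to $(\mp c\sin\omega,\cos\omega)$. Every vertical line meets $\graph(f)$ exactly once, so the same holds for every line in one of these directions.

If $\sin\omega\cos\omega\ne0$, then as $c$ varies we obtain all directions other than the horizontal and the vertical one. Then all chords of the graph are horizontal, so $f$ is constant and $T=(0,\infty)$, a contradiction. Hence $\omega$ is a multiple of $\pi/2$, and $\sigma_j^8$ is a homothety of ratio $\tau_j^8$.
\end{proof}

\begin{corollary}\label{c:cases}
Let $f:\RR\to\RR$ be vertically rigid, but not via translations. Then one of the following holds.
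\begin{enumerate}
\item[(a)] For some $m\in\RR$ the function $f(x)-mx$ has arbitrarily small positive periods.
\item[(b)] After a translation of the graph, every element of $G$ is linear, and $f(\tau x)=\tau f(x)$ for all $x\in\RR$ and all $\tau$ in a dense subgroup of $(0,\infty)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\eta_j\in G$ be the homotheties given by Theorem \ref{t:hom}, with ratios $\rho_j>0$. Suppose that $G$ contains the translation by a vector $(u,v)\ne0$. Then $u\ne0$, as $f$ is a function. Conjugating by $\eta_j$ shows that $G$ contains the translation by $\rho_j(u,v)$, and hence by $(\rho_j-1)(u,v)$. This gives (a) with $m=v/u$.

Suppose that $G$ contains no nontrivial translation. For $g\in G$ the commutator of $g$ and $\eta_1$ is a translation, so it is the identity. Hence $g$ fixes the unique fixed point of $\eta_1$. Move this point to the origin. The $\rho_j$ generate a dense subgroup of $(0,\infty)$, so (b) holds.
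\end{proof}

\section{Lebesgue and Baire measurable functions}\label{s:meas}

\begin{theorem}\label{t:meas}
Let $f:\RR\to\RR$ be vertically rigid and Lebesgue (Baire) measurable. Then $f$ agrees with a function $a+bx$ or $a+be^{kx}$ almost everywhere (on a comeagre set). If that function is not constant, then $f$ agrees with it everywhere.
\end{theorem}

\begin{remark}
The exception in the constant case is necessary, even for Borel functions. The vertically rigid Borel function of \cite[Thm.~3.1]{BE} is not identically zero, but it vanishes outside a meagre nullset.
\end{remark}

We use two results of Balka and Elekes \cite[Thms.~4.1 and 4.2]{BE}.

\begin{theorem}[Balka, Elekes]\label{t:old}
Let $f:\RR\to\RR$ be vertically rigid.
\begin{enumerate}
\item[(a)] If $f$ is Lebesgue (Baire) measurable and vertically rigid via translations, then it equals some $a+be^{kx}$ almost everywhere (on a comeagre set).
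\item[(b)] If $f$ equals a nonconstant function $a+bx$ or $a+be^{kx}$ almost everywhere (on a comeagre set), then it equals that function everywhere.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:meas}]
In the Baire case, read `a.e.' as `outside a meagre set'. By Theorem \ref{t:old} it suffices to show that if $f$ is not vertically rigid via translations, then it is affine a.e. Recall that a measurable function with arbitrarily small positive periods is constant a.e. This settles case (a) of Corollary \ref{c:cases}.

In case (b) the two functions $u\mapsto e^{-u}f(\pm e^u)$ have arbitrarily small positive periods. So $f=F$ a.e., where $F$ is a continuous function whose graph consists of two half lines starting at the origin. We show that $F$ is vertically rigid.

Let $c>0$, and let $\ell$ be one of the two half lines of $\graph(cF)$. Almost every point of $\ell$ belongs to $\graph(cf)$, so almost every point of the half line $\varphi_c(\ell)$ belongs to $\graph(f)$. Hence $\varphi_c(\ell)$ is not vertical, and it is the graph of an affine function defined on a half line. That function agrees with $f$, and so with $F$, a.e.\ on its domain. By continuity $\varphi_c(\ell)\subset\graph(F)$. Thus $\varphi_c(\graph(cF))\subset\graph(F)$, and the same argument for $\varphi_c^{-1}$ gives equality.

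By Theorem \ref{t:BE} the piecewise linear function $F$ is affine.
\end{proof}

\section{Functions bounded on an interval}\label{s:bdd}

Here no exceptional set is needed, and measurability is not assumed.

\begin{theorem}\label{t:bdd}
Let $f:\RR\to\RR$ be bounded on some nondegenerate interval. Then $f$ is vertically rigid if and only if it is of the form $a+bx$ or $a+be^{kx}$ $(a,b,k\in\RR)$.
\end{theorem}

\begin{proof}
Let $f$ be vertically rigid. By \cite[Thm.~2.8]{BE}, a function that is vertically rigid via translations and bounded on a nondegenerate interval has the form $a+be^{kx}$. So we may assume that $T\ne(0,\infty)$ and apply Corollary \ref{c:cases}.

In case (a) the function $u(x)=f(x)-mx$ is bounded on $\RR$. By Theorem \ref{t:hom} it satisfies $u(\tau x+x_0)=\tau u(x)+y_0$ for some $x_0$, $y_0$ and some positive $\tau\ne1$. Hence the finite number $\sup u-\inf u$ is unchanged by multiplication by $\tau$. So $u$ is constant and $f$ is affine.

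In case (b) the function $f(x)/x$ is bounded on an interval and invariant under a dense group of dilations, so it is bounded on one of the two open half lines. Replacing $f(x)$ by $f(-x)$ if necessary, we may assume that it is bounded on $(0,\infty)$. Let $m'$ and $m$ be its infimum and supremum there.

The closure $Z$ of $\graph(f)$ is invariant under multiplication by every positive number. Let $\mathcal B$ be the countable set of endpoints of the open arcs that are the components of $S^1\setminus Z$, where $S^1$ is the unit circle. The directions of $(1,m)$ and $(1,m')$ belong to $\mathcal B$. Each $g_c=O_cD_c$ preserves $Z$, so it permutes the directions in $\mathcal B$.

Let $v,w\in\mathcal B$. The angle between $D_cv$ and $D_cw$ equals the angle between $g_cv$ and $g_cw$, so it takes only countably many values. It is continuous in $c$, and therefore constant. The square of its sine is
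\[
\frac{c^2(v_1w_2-v_2w_1)^2}{(v_1^2+c^2v_2^2)(w_1^2+c^2w_2^2)}.
\]
This is constant only if $v$ and $w$ are parallel, or $v_1w_1=v_2w_2=0$. So any two elements of $\mathcal B$ are parallel, unless one is horizontal and the other vertical. In particular $m'=m$, that is, $f(x)=mx$ for $x>0$.

Suppose that $m=0$. Then $g_c$ maps the positive $x$-axis onto a half line contained in $\graph(f)$, whose direction is in $\mathcal B$ and so is horizontal or vertical. It cannot be vertical. Hence $O_c$ preserves both coordinate axes, and $c^2\in T$ for every $c$ by Lemma \ref{l:square}. This contradicts $T\ne(0,\infty)$.

So $m\ne0$, and $\mathcal B$ lies on the line $y=mx$. Each of the two open half circles determined by this line contains a point outside $Z$ and no point of $\mathcal B$. Hence both are disjoint from $Z$, and $f(x)=mx$ for all $x$.
\end{proof}

A function is bounded near each of its points of continuity, and every function of Baire class 1 has such a point. This gives the remaining parts of \cite[Question 7.1]{BE}.

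\begin{corollary}
If a vertically rigid function $f:\RR\to\RR$ has a point of continuity, in particular if it is of Baire class $1$, then it is of the form $a+bx$ or $a+be^{kx}$.
\end{corollary}

\section{Horizontally rigid functions}\label{s:horiz}

\begin{definition}
A function $f:\RR^n\to\RR$ is \emph{horizontally rigid for $C\subset(0,\infty)$} if the graph of $x\mapsto f(cx)$ is isometric to $\graph(f)$ for each $c\in C$.
\end{definition}

For $n=1$ the next theorem is due to Richter \cite{Ri}, who needs only two elements of $C\setminus\{1\}$. For $n=2$ it was proved by Balka and Elekes \cite{BE3} when $C\cap(r,\infty)$ is uncountable for every $r$. They asked whether it holds for all uncountable $C$, and whether it holds in higher dimensions.

\begin{theorem}
Let $C\subset(0,\infty)$ be uncountable. A continuous function $f:\RR^n\to\RR$ is horizontally rigid for $C$ if and only if it is affine.
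\end{theorem}

\begin{proof}
Any two hyperplanes are isometric, so affine functions are horizontally rigid. Suppose that $f$ is horizontally rigid for $C$ and not affine. Write it as in Lemma \ref{l:cyl}(a), and define $h$ and $\lambda_c$ by \eqref{e:lambda}. Since $f(cx,cz)=g(cx)+\langle cd,z\rangle$, Lemma \ref{l:cyl}(b) and (c) show that for $c\in C$ the graph of $\mu_ch(cx)$ is isometric to $\graph(h)$, where
\[
\mu_c=\frac{\lambda_c}{c}=\sqrt{\frac{1+|d|^2}{1+c^2|d|^2}}.
\]
By Theorem \ref{t:vert} with $r_c=c$, the set $\chi(H)$ contains uncountably many points of the curve
\[
c\mapsto\big(\log(c_0/c),\ \log(\mu_c/\mu_{c_0})\big).
\]
Three of them lie in the same translate of the subspace $V$ of Lemma \ref{l:lie}. If $d=0$, the curve is a horizontal line, so $V$ contains $\RR\times\{0\}$. If $d\ne0$, then $\log\mu_c$ is a strictly concave function of $\log c$, so the three points are not collinear and $V=\RR^2$.

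In both cases $(-1,0)\in V$. Hence $h(Sx)=h(x)+b$ for some $b\in\RR$ and some similarity $S$ of ratio less than $1$. Evaluating at the fixed point $x_0$ of $S$ gives $b=0$. Then $h(x)=h(S^jx)\to h(x_0)$ for every $x$. So $h$ is constant, although it is reduced, a contradiction.
\end{proof}

\section{Open questions}\label{s:open}

We have not been able to remove all regularity assumptions in one variable. By Corollary \ref{c:cases} a counterexample to the following would have to satisfy one of the two conditions listed there.

\begin{question}
Is every vertically rigid function $f:\RR\to\RR$ either affine or vertically rigid via translations?
\end{question}

Step 2 in the proof of Theorem \ref{t:hom} uses two stretchings to satisfy the two equations that make a $2\times2$ matrix a multiple of a rotation. In higher dimensions there are more equations, and the argument does not apply.

\begin{question}
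Let $n\ge2$. Does every Lebesgue (Baire) measurable vertically rigid function $f:\RR^n\to\RR$ have the form in Theorem \ref{t:main}(iii) almost everywhere (on a comeagre set), with a measurable $s$?
\end{question}

Unlike Theorem \ref{t:main}, the results of Sections \ref{s:arb}--\ref{s:bdd} assume rigidity for all $c>0$.

\begin{question}
For which sets $C$ does the conclusion of Theorem \ref{t:meas} hold for all measurable functions that are vertically rigid for $C$?
\end{question}

\end{document}
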